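# Pruning and Topological Entropy for the Stadium Billiard of Finite Length

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the topological entropy $h(a)$ of the Bunimovich stadium as a function of the length $2a$ of its straight walls. We derive a closed-form pruning rule valid for every $a$, and use it to find the exact asymptotics of $h(a)$. The entropy falls short of its limit $h_\infty=\ln 3.38298\ldots$ by $a^{1/4}e^{-h_\infty\sqrt{2\pi a}}$ times an explicit periodic function of $\sqrt{2\pi a}$, with relative error $O(a^{-1/4})$. We also prove that for long stadia $h$ is a singular function, whose derivative vanishes outside a set of small Hausdorff dimension.

## 1 Introduction

One of the first uses of symbolic dynamics is to count orbits. For a complete horseshoe the count can be read off a finite Markov graph. In most systems some itineraries are pruned [1], and the entropy depends on the parameters in an intricate way. This dependence is well understood for the quadratic family [2, 3]. Much less is known for billiards.

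The stadium [4] is bounded by two unit semicircles and two segments of length $2a$. Biham and Kvale [5] coded its orbits with six letters, and Bäcker and Chernov [6] proved that a six-element partition is generating. Hansen and Cvitanović [7] found a finite Markov graph for the infinitely long stadium. Its entropy is
$$h_\infty=-\ln z=\ln 3.38298\ldots,\qquad 1-3z-z^2-z^3=0,\quad 0<z<1. \tag{1}$$
They argued that $h_\infty$ bounds the entropy of every stadium, and they traced pruning fronts numerically for a few finite lengths (see also [8]). These arguments are not complete proofs. The best published rigorous bounds are $\liminf_{a\to\infty}h(a)\ge\ln(1+\sqrt2)$, due to Misiurewicz and Zhang [9], and $h(a)<\ln 3.49066$, due to Činč and Troubetzkoy [10]. Parmenter [11] has recently proved that the measure of maximal entropy is unique.

The value (1) is that of ref. [7], and our proofs confirm it. Our two main results concern finite lengths. The first is the formula
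$$h(a)=h_\infty-\sqrt L\,z^L\,\Psi(L)+O(z^L),\qquad L=\sqrt{2\pi a}, \tag{2}$$
where $\Psi$ is an explicit, positive, non-constant function of period 1 (Theorem 2). The second is that $h'(a)=0$ for almost every large $a$ (Theorem 3). The approach to $h_\infty$ therefore takes place on a set of lengths of measure zero.

Several of our tools are borrowed. Our integer symbols are the signed compositions of ref. [10]. Attaching a formal orbit to every sequence and testing it by an inequality goes back to Percival and Vivaldi [12]. It is also close to the anti-integrable limit [13] and to the numerical method of ref. [5]. Treating the pruned region as a small hole is standard [14], and the counting induction in sect. 7 is of the kind used in refs. [15].

In sect. 2 we reduce the dynamics to two equations and one inequality, and in sect. 3 we derive the pruning rule. Sect. 4 collects estimates for long stadia, and sect. 5 proves (2). In sect. 6 we study sequences close to the pruning front, and in sect. 7 we deduce that $h$ is singular. The letters $c,C$ denote positive absolute constants, which may change from line to line.

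## 2 Bounce equations

Put $\ell=2a$. The stadium is a rectangle with two half-disks, the *caps*, attached. The four corners of the rectangle are the *junctions*. An orbit is *regular* if it misses the junctions and is not a vertical bouncing ball orbit. A regular orbit alternates between crossings of the rectangle, numbered by even $j$, and visits to a cap, numbered by odd $j$.

We use a moving frame whose first axis is horizontal and points in the direction of the crossing. The second axis is reversed at each bounce off a straight wall, and the frame is rotated by $\pi$ on leaving a cap. The speed is 1. Define $x_j\in(-\pi/2,\pi/2)$ and $w_j\in\mathbb Z$ as follows.

- For even $j$, $x_j$ is the angle of the velocity and $|w_j|$ is the number of straight wall bounces.
- For odd $j$, $\sin x_j$ is the angular momentum about the centre of the cap and $|w_j|+1$ is the number of bounces.

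A nonzero $w_j$ is given the sign of $x_j$. Put $n_j=|w_j|+1$.

**Lemma 1.** *Along a regular orbit*
$$\ell\sin x_j-2w_j\cos x_j=s_j:=\sin x_{j-1}-\sin x_{j+1}\qquad(j\text{ even}), \tag{3}$$
$$2n_jx_j-\pi w_j=x_{j-1}-x_{j+1}\qquad(j\text{ odd}), \tag{4}$$
$$g_j:=\tfrac\pi2-|x_j|-|x_{j+1}|>0\qquad(\text{all }j). \tag{5}$$
*Conversely, let numbers $x_j$ be indexed by an interval of $\mathbb Z$. If they satisfy (5) for neighbouring sites and (3), (4) at interior sites, they describe a piece of orbit that has the symbols $w_j$ and misses the junctions.*

*Proof.* A particle passing the diameter of a cap at height $y$ and angle $\theta$ has angular momentum $\sin\beta=-y\cos\theta$. Thus (5) says that $|y|<1$.

A crossing from height $y$ ends at height $y'$ with symbol $k$ exactly when $y+\ell\tan\theta=2k+y'$. Multiplying by $\cos\theta$ gives (3).

In a cap we may assume $\beta\ge0$. Put $\gamma=\pi/2-\beta$. The entry angle lies in $(-\gamma,\gamma)$, and each bounce turns the velocity by $2\gamma$. A chord meets the closed diameter exactly when its direction is within $\gamma$ of $\pi\mathbb Z$. So the particle leaves after $n$ bounces, missing the junctions, exactly when $\theta'=\theta+2n\gamma-\pi$ lies in $(-\gamma,\gamma)$. This is (4) together with (5). For the converse, note that (4) forces $x_j$ to have the sign of $w_j$ when $w_j\ne0$. ∎

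For angles in $[-\pi/2,\pi/2]$ and odd $j$, equation (4) gives
$$\frac\pi2-|x_j|\ge\frac{\pi-|x_{j-1}|-|x_{j+1}|}{2n_j},\qquad |w_j|\ge2\ \Rightarrow\ x_j\operatorname{sgn}w_j\ge\frac\pi6. \tag{6}$$
The equations are invariant under the *reflection* $(w,x)\mapsto(-w,-x)$ and the *reversal* $(w_j,x_j)\mapsto(-1)^j(w_{-j},x_{-j})$.

## 3 The pruning rule

Put $R_k=\sqrt{\ell^2+4k^2}$ and $\alpha_k=\arctan(2k/\ell)$. The function $\ell\sin x-2k\cos x=R_k\sin(x-\alpha_k)$ increases on the interval where $|x|\le\pi/2$ and $|x-\alpha_k|\le\pi/2$. Let $\Phi_k$ be its inverse there, extended continuously to $\mathbb R$ by constants.

A *formal orbit* of $w\in\mathbb Z^{\mathbb Z}$ is a point $x\in[-\pi/2,\pi/2]^{\mathbb Z}$ that satisfies (4) and
$$x_j=\Phi_{w_j}(s_j)\qquad(j\text{ even}). \tag{7}$$

**Theorem 1.** *For every $a>0$, each sequence $w$ has exactly one formal orbit. It is the itinerary of a regular orbit if and only if that formal orbit has $g_j>0$ for all $j$.*

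*Proof.* Equations (4) and (7), solved for $x_j$, define a continuous self-map of the compact convex set $[-\pi/2,\pi/2]^{\mathbb Z}$. The Schauder–Tychonoff theorem gives a fixed point.

Let $x,\tilde x$ be two solutions. Put $u_j=x_j-\tilde x_j$ for even $j$, and $v_j=\sin\tilde x_j-\sin x_j$ for odd $j$. By (4) and the monotonicity of $\Phi_k$,
$$u_j>0\Rightarrow v_{j+1}>v_{j-1},\qquad \pm v_j>0\Rightarrow\pm(u_{j+1}-u_{j-1})\ge2|v_j|. \tag{8}$$
If some $u_j>0$, then $v_{j+1}>0$ or $v_{j-1}<0$. Iterating (8), $u$ grows at least linearly to the right or to the left, which is impossible. Exchanging $x$ and $\tilde x$ gives $u=0$, so $x=\tilde x$.

A regular orbit has $w_jx_j\ge0$, so (3) implies (7). Conversely, suppose the formal orbit satisfies (5). Since $|s_j|\le2$ and $R_k>2$ for $k\neq0$, the constant extension of $\Phi_k$ can be used only if $|x_j|=\pi/2$, which (5) excludes. Hence (3) holds and Lemma 1 applies. ∎

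### 3.1 Counting admissible strings

Block number $b$ is the pair $(w_{2b},w_{2b+1})$. A block $(k,m)$ comprises $|k|+|m|+1$ bounces. A *string* $u$ is a finite list of blocks, and $|u|$ is its number of bounces. It is *admissible* if it occurs in a regular orbit.

Almost every orbit is regular and never hits a semicircle normally. Since (5) is an open condition, the string of any finite piece as in Lemma 1 occurs in such an orbit.

We define $h(a)$ as in ref. [10]. Label each bounce by its boundary component and, on a semicircle, by the sign of the angle of reflection. Then $h(a)$ is the exponential growth rate of the number of these six-letter words along regular orbits with no normal bounce off a semicircle.

**Lemma 2.** *The series $\sum_u\zeta^{|u|}$ over admissible strings has radius of convergence $e^{-h(a)}$.*

*Proof.* A six-letter word made of complete blocks determines its string up to reflection. Conversely, the word is determined by the string, the initial frame, and the signs of $x_j$ at odd sites.

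Compare two orbits with the same string of $M$ blocks. If $v_j>0$, then (8) gives $u_{j+1}>0$ or $u_{j-1}<0$. Iterating (8), and its version with $x$ and $\tilde x$ exchanged, shows that $v$ stays positive on one side of $j$ throughout the string. So the sign patterns $(+,-,+)$ and $(-,+,-)$ cannot both occur on the same three odd sites.

By the Sauer–Shelah lemma [16], a family in $\{\pm\}^M$ that realizes all eight patterns on no three coordinates has at most $1+M+\binom M2$ members. The incomplete blocks at the ends of a word contribute another polynomial factor. ∎

The sum of $\zeta^{|k|+|m|+1}$ over all blocks is
$$Z(\zeta)=\zeta\Big(\frac{1+\zeta}{1-\zeta}\Big)^2,$$
and (1) is the equation $Z(z)=1$. If $2k-2\ge\sqrt3\,\ell$, the block $(k,2)$ is inadmissible, because it would have $x_0>\pi/3$ and $x_1\ge\pi/6$. Removing this term from $Z$ shows that
$$h(a)<h_\infty\quad\text{for every }a>0.$$

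For $0<\zeta<1$, let $\mathbb P_\zeta$ make the $w_j$ independent, with $\mathbb P_\zeta(w_j=r)=\frac{1-\zeta}{1+\zeta}\zeta^{|r|}$. Let $Q_M$ be the probability that $M$ given consecutive blocks form an admissible string. It is submultiplicative, so $\kappa(\zeta)=-\lim M^{-1}\ln Q_M$ exists. Summing over admissible strings of $M$ blocks, we obtain the pressure
$$P(\zeta):=\lim_{M\to\infty}\frac1M\ln\sum_u\zeta^{|u|}=\ln Z(\zeta)-\kappa(\zeta). \tag{9}$$
It is finite, since the zero sequence is admissible. As a function of $\ln\zeta$ it is convex, and its slope is at least 1 because $|u|\ge M$. By Lemma 2, any zero of $P$ equals $e^{-h(a)}$.

## 4 Formal orbits of a long stadium

From now on $\ell$ is large. Formal orbits then satisfy (3), and $x_j=\alpha_{w_j}+\arcsin(s_j/R_{w_j})$ for even $j$. We have
$$|x_j|\le\frac{2n_j+1}{\ell},\qquad\cos x_j\ge\frac1{2n_j},\qquad\cos x_{j+1}\ge\frac1{8n_jn_{j+1}}\qquad(j\text{ even}). \tag{10}$$
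The first bound is immediate. For the second, if $\cos x_j\le1/2$ then (3) gives $2|w_j|\cos x_j\ge2$. The third follows from the second and (6).

Consider two sequences with the same symbol at site $j$, and let $\Delta x$ be the difference of their formal orbits. Then
$$|\Delta x_j|\le\max(|\Delta x_{j-1}|,|\Delta x_{j+1}|)\times\begin{cases}2/(\ell-2),&j\text{ even},\\1,&j\text{ odd}.\end{cases} \tag{11}$$

Eliminating the odd sites therefore gives a contraction on bounded sequences. Its derivatives of orders one to three in $(x,\ell)$ are bounded uniformly in $w$ and $\ell$. By the implicit function theorem $x$ is $C^2$ in $\ell$, with $|\partial_\ell^2x_j|\le C$.

Let a dot denote $\ell\,\partial_\ell$. Differentiating (3) and (4), and using (3) to eliminate $w_j$, gives
$$(\ell-s_j\sin x_j)\,\dot x_j=(\dot s_j-\ell\sin x_j)\cos x_j\quad(j\text{ even}),\qquad 2n_j\dot x_j=\dot x_{j-1}-\dot x_{j+1}\quad(j\text{ odd}).$$
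Taking suprema gives $\sup_j|\dot x_j|\le\ell/(2\ell-8)\le1$. For even $j$ we can thus write
$$\dot x_j=-\tfrac12\sin2x_j+e_j,\qquad e_j=\frac{(\dot s_j-s_j\sin^2x_j)\cos x_j}{\ell-s_j\sin x_j}=O\Big(\frac{\cos x_j}\ell\Big). \tag{12}$$

Finally put $G_b=\min(g_{2b-1},g_{2b})$. By Lemma 1, if $G_1,\dots,G_{M+1}>0$, then blocks $1,\dots,M$ form an admissible string.

## 5 An application: the approach to the infinite stadium

Put $p_r=\sin\frac{\pi r}{2(|r|+1)}$ and $X_+=\max(X,0)$, and define
$$\Psi(L)=\frac{8\sqrt{2z}}{2+z}\sum_{r\in\mathbb Z}\sum_{t\in\mathbb Z}z^{|r|+t-L}\Big(t-L+\frac{p_r}2\Big)_+^{1/2}. \tag{13}$$
This function is positive, continuous and of period 1. It is not constant: every term of $z^L\Psi(L)$ is nonincreasing, and the term $r=0$, $t=1$ has infinite left derivative at $L=1$.

**Theorem 2.** *As $a\to\infty$, with $L=\sqrt{2\pi a}$,*
$$h(a)=h_\infty-\sqrt L\,z^L\,\Psi(L)+O(z^L).$$

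*Proof.* Note that $L^2=\pi\ell$. All estimates below are uniform for $\zeta=ze^\delta$ with $0\le\delta\le L^{-2}$.

For $j=-1,0$, let $B_j^+$ be the event that *some* sequence agreeing with $w$ on $[-2,2]$ has $g_j\le0$. Let $B_j^-$ be the event that *every* such sequence has $g_j\le 0$. Define the other $B_j^\pm$ by even shifts, and put $E_b^\pm=B^\pm_{2b-1}\cup B^\pm_{2b}$. These events depend only on blocks $b-1,b,b+1$, and
$$E_b^-\subset\{G_b\le0\}\subset E_b^+.$$

*Step 1: overlaps.* By (6), $g_0\le0$ implies $(2n_1+1)|x_0|+|x_2|\ge\pi$. By (10), the event $B_0^+$ therefore implies
$$(2n_0+1)(2n_1+1)+2n_2+1\ge L^2. \tag{14}$$
Let $0<|i-j|\le5$. Outside an event of probability $O(z^{2L})$, all symbols on which $B_i^+$ and $B_j^+$ depend have modulus at most $2L$. Then $B_j^+$ implies $(2n_j+1)(2n_{j+1}+1)\ge(L-3)^2$, and likewise for $i$.

If both events occur, the inequality of the means shows that the numbers $2n+1$ at the three or four sites involved add up to at least $2\sqrt2(L-3)$. Hence
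$$\mathbb P_\zeta(B_i^+\cap B_j^+)=O(L^3z^{\sqrt2L})=O(z^L). \tag{15}$$

*Step 2: the weight of the pruned region.* Put $t=|w_0|+|w_1|+1$ and $r=w_{-1}$. At a cost $O(Lz^{2L})$ we assume that $t$, $|r|$ and $|w_{\pm2}|$ are at most $2L$. By (14) we may then also assume $|w_0|,|w_1|\ge L/10$. By reflection it suffices to treat $w_1>0$. Let $\sigma=\operatorname{sgn}w_0$.

By (10), $x_0$ and $x_{\pm2}$ are $O(1/L)$. By (4), $\sin x_1=1+O(L^{-2})$ and $\sin x_{-1}=p_r+O(1/L)$. So (3) gives
$$\ell x_0=2w_0+p_r-1+O(1/L).$$
Put $A=2n_1+\sigma$ and $B=2|w_0|+\sigma(p_r-1)$. By (4), the condition $g_0\le0$ reads $A|x_0|-x_2\ge\pi$, that is, $AB\ge L^2+O(n_2)$. With $S=(A+B)/2=t+\sigma p_r/2$, it becomes
$$(A-S)^2\le S^2-L^2+O(n_2). \tag{16}$$
The error is uniform in the symbols outside $[-2,2]$, so this describes both $B_0^+$ and $B_0^-$.

Fix $t,\sigma,r$ and $w_{\pm2}$. The block is then determined by the odd integer $A$, and (16) has
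$$(S^2-L^2)_+^{1/2}+O(\sqrt{n_2})$$
solutions. There are none if $t<L-C$. Every solution has $|w_0|,|w_1|\ge L/10$, because $A+B\le4L+1$.

Up to factors $1+O(1/L)$, the block has probability $z^t$ and the value $r$ has probability $z^{|r|+1/2}$. Here we used $(1-z)/(1+z)=\sqrt z$. For $S\ge L$,
$$(S^2-L^2)^{1/2}=\sqrt{2L}\,(S-L)^{1/2}\big(1+O((S-L)/L)\big).$$
Now sum over $t$, $r$ and $w_{\pm2}$. The errors add up to $O(z^L)$. The two values of $\sigma$ give equal main terms, since $p_{-r}=-p_r$. So do the two signs of $w_1$ and, by reversal, the two events $B^\pm_{-1}$ and $B^\pm_0$. With (15) we obtain
$$\mathbb P_\zeta(E_0^\pm)=\varepsilon+O(z^L),\qquad\varepsilon=(2+z)\sqrt L\,z^L\,\Psi(L). \tag{17}$$

*Step 3: the escape rate.* Let $E_b$ be either family, and put $\varepsilon'=\mathbb P_\zeta(E_0)$. Let $q_M$ be the probability that none of $E_1,\dots,E_M$ occurs, with $q_M=1$ for $M\le0$. Independence of disjoint blocks and (15) give
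$$\varepsilon'q_{M-3}-Cz^Lq_{M-5}\le q_{M-1}-q_M\le\varepsilon'q_{M-3}.$$
By induction the right inequality gives $q_M\ge(1-2\varepsilon')q_{M-1}$. Substituting this back gives $q_M/q_{M-1}=1-\varepsilon+O(z^L)$ for both families.

Since $q^+_{M+1}\le Q_M\le q^-_{M-2}$, we conclude that $\kappa(\zeta)=\varepsilon+O(z^L)$.

*Step 4: the zero of the pressure.* By (1), the logarithmic derivative $d\ln Z/d\ln\zeta$ at $z$ is $1+4z/(1-z^2)=2+z$. Thus
$$P(ze^\delta)=(2+z)\delta+O(\delta^2)-\varepsilon+O(z^L).$$
This changes sign on $[0,L^{-2}]$. Its zero is $h_\infty-h(a)=\varepsilon/(2+z)+O(z^L)$. ∎

In ref. [7] the entropy is defined by counting cycles. Theorem 2 also holds for the upper exponential growth rate of regular periodic orbits. By the uniqueness in Theorem 1, that rate is at most $h(a)$.

For the lower bound, take strings that avoid $E^+$ and have $|w_j|\le L/4$ in their first two and last two blocks. By Step 3 the second restriction removes a fraction $o(1)$ of the probability. Append one or two of the blocks $(0,0)$, $(1,0)$ so that the frame returns to its initial position. By (14) the periodic repetition still avoids $E^+$, so Theorem 1 turns it into a periodic orbit. Steps 3 and 4 now give the same lower bound.

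## 6 Sequences near the pruning front

In our variables the pruning front is the set of sequences with $G_0=0$. We need two facts about it: few sequences lie near it, and they cross it at a definite speed as $\ell$ varies.

Fix a large $\Lambda$. Let $\ell\in[\Lambda,2\Lambda]$, $\zeta\in[1/4,1/3]$ and $\rho=3/\Lambda$.

**Lemma 3.** *There is an absolute $\omega<1$ such that $\mathbb P_\zeta(|G_0|\le15\rho^N)\le C\omega^N$ for all $N\ge1$. Also, $\mathbb P_\zeta(G_0\le15\rho)\to0$ uniformly as $\Lambda\to\infty$.*

*Proof.* If $|w_j|\le\Lambda^{1/4}$ for $|j|\le2$, then (6) and (10) give $G_0\ge c\Lambda^{-1/4}$. This proves the second claim.

For the first, reversal lets us replace $G_0$ by $g_0$, and we may assume $D=\lfloor N/3\rfloor\ge1$. By Markov's inequality, $\prod_{i=1}^{2D+1}n_i^2\le\Lambda^D$ outside an event of probability $C2^{-D}$. Assume this bound.

Let $\mu$ be the number of odd $j\in[3,2D+1]$ with $|w_j|\ge2$. Condition on everything except the signs of these $\mu$ symbols. The $2^\mu$ choices of signs are equally likely.

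Suppose two choices first differ at site $j$. Then $|\Delta x_j|\ge\pi/3$ by (6). Put $m_i=\max(|\Delta x_{i-1}|,|\Delta x_i|)$. For $1\le i<j$, solving (4) or (3) for $x_{i+1}$ and using (10) gives
$$m_{i+1}\le3n_im_i\quad(i\text{ odd}),\qquad m_{i+1}\le8(\ell+1)n_i^2n_{i+1}m_i\quad(i\text{ even}).$$
Hence $m_1\ge(C\Lambda^2)^{-D}>60\rho^N$.

The two sequences agree at all sites $i\le0$, so (11) gives $|\Delta x_0|\le\rho|\Delta x_1|$. If both have $x_1\ge0$, or both have $x_1\le0$, their values of $g_0$ therefore differ by more than $30\rho^N$. So at most two of the $2^\mu$ choices have $|g_0|\le15\rho^N$.

Finally $\mathbb P_\zeta(|w_j|\ge2)\ge1/10$, so the mean of $2^{-\mu}$ is at most $(19/20)^D$. ∎

**Lemma 4.** *Let $K=\max(n_0,n_1,n_2)$ and $0\le\delta\le K^{-3}/\ell$. If $|g_0|\le\delta$, and $g_j\ge-\delta$ for $-3\le j\le4$, then $x_0x_1\ne0$ and $\dot g_0\ge cK^{-3}$.*

*Proof.* By (10), $|x_1|\ge1/(2K)-\delta>0$. By reflection take $x_1>0$, so that $w_1\ge0$. Put $\tau=|x_0|$ and $A=2n_1+\operatorname{sgn}x_0$. By (4),
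$$H:=-2n_1g_0=A\tau-x_2-\pi,\qquad|H|\le2K\delta<\frac1{2K}.$$
With (10) this gives $\pi/2<A\tau<3\pi/2$. Hence $x_0\neq0$, and $A$ is odd and at least 3. By (12),
$$\dot H=-\tfrac A2\sin2\tau+\tfrac12\sin2x_2\pm Ae_0-e_2. \tag{18}$$
We show that $\dot H\le-c$ if $A\ge5$, and that $\dot H\le-cK^{-3}$ if $A=3$, when $n_1\le2$. Below, $o(1)$ refers to $\ell\to\infty$ and is uniform in $w$.

*Case $5\le A\le\sqrt\ell$.* Here $A\sin2\tau\ge A\sin(\pi/A)\ge2$, so $\dot H\le-1/2+o(1)$.

*Case $A>\sqrt\ell$.* Now $\delta\le\tau=o(1)$ and $\pi/2-x_1\le2\tau$. Put $\gamma=\pi/2-|x_{-1}|$. The distance from $\sin x_{-1}$ to the odd integers is $1-\cos\gamma$. Equation (3) gives $2|w_0|\cos\tau\le\ell\tau+2$, and then
$$1-\cos\gamma\le|\sin x_{-1}-1+2w_0|\le\ell\tau+2|w_0|(1-\cos\tau)+(1-\sin x_1)=(1+o(1))\ell\tau.$$
By (6), $1/(2n_{-1})\le\gamma/(\pi/2-\tau)$. By (12), $|\dot x_{-2}-\dot x_0|\le1/2+o(1)$. Hence $|\dot x_{-1}|\le(1/\pi+o(1))\gamma$.

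Since $\gamma\sin\gamma\le2(1-\cos\gamma)$, we get
$$|\dot s_0|\le|\dot x_{-1}|\sin\gamma+2\tau\le(2/\pi+o(1))\ell\tau.$$
So $|e_0|\le(2/\pi+o(1))\tau$, and
$$\dot H\le-A\tau\Big(1-\frac2\pi\Big)+\frac12+o(1)\le\frac{3-\pi}2+o(1).$$

*Case $A=3$.* For even $j$ put $\phi_j=\pi/2-|x_j|$, and let $\phi=\phi_0\ge1/(2K)$. Since $x_2=3\tau-\pi-H$, the first two terms of (18) add up to $-2\sin^32\tau+O(\delta)$. As $\tau>\pi/6$, this is at most $-c\phi^3$.

It remains to show that $e_0$ and $e_2$ are $O(\phi^3/\ell)$. By (12) we may assume that $\phi$ is below a small absolute constant.

The hypothesis gives $|x_{\pm1}|\le2\phi$. Then $|w_{\pm1}|\le1$ by (6), and $\phi_{\pm2}=O(\phi)$ by (4). Continuing outwards, we find $x_i=O(\phi)$ and $n_i\le2$ for odd $i\in[-3,5]$, and $\phi_j=O(\phi)$ for even $j\in[-4,6]$. The multiples of $\pi$ in (4) must cancel, so near the given $\ell$
$$2n_ix_i=\pm\phi_{i-1}\pm\phi_{i+1}\qquad(i=-3,-1,1,3,5). \tag{19}$$
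By (12), $\dot\phi_j=O(\phi)$, so $\dot x_i=O(\phi)$ for these $i$. For even $j\in[-2,4]$, both $s_j$ and $\dot s_j$ are then $O(\phi)$, and (12) improves to $\dot\phi_j=\phi_j+O(\phi^2)$.

Now (19) gives $\dot x_i=x_i+O(\phi^2)$ for $i=-1,1,3$. Therefore $\dot s_j-s_j\sin^2x_j=O(\phi^2)$ for $j=0,2$, and $e_0,e_2=O(\phi^3/\ell)$. ∎

## 7 Fine structure of the entropy

**Theorem 3.** *There is $a_0$ such that $h$ is locally Hölder continuous on $[a_0,\infty)$ and has the following property. For $a_1\ge a_0$ and $\nu\ge1$,*
$$h(a')-h(a)=O(|a'-a|^\nu)\qquad\text{as }a'\to a$$
*at every $a\in[a_1,2a_1]$ outside a set of Hausdorff dimension at most*
$$\frac{4\ln(C\nu\ln a_1)}{\ln(a_1/2)}.$$
*In particular, $h'=0$ almost everywhere on $[a_0,\infty)$, and $h$ is not locally absolutely continuous on any half-line.*

*Proof.* Take $\Lambda=2a_1$ in sect. 6. Fix $\ell=2a$, $N\ge3$ and $\zeta=e^{-h(a)}$. By Theorem 2, $\zeta\in[1/4,1/3]$.

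*Step 1: two approximate grammars.* For a string of $2i+1$ blocks centred at block 0, let $G^{(i)}$ be the value of $G_0$ when the string is extended by zeros. Iterating (11) shows that every extension satisfies
$$|G_0-G^{(i)}|\le2\pi\rho^i<7\rho^i. \tag{20}$$

For $1\le i\le N$, let $F_i$ consist of the strings of $2i+1$ blocks with $G^{(i)}<-8\rho^i$ and, if $i>1$, with $G^{(i-1)}\ge-8\rho^{i-1}$. Put $F=\bigcup_iF_i$. Every string with $G^{(i)}<-8\rho^i$, $i\le N$, contains a member of $F$.

Let $U=U_N(\ell)$ consist of the *undecided* strings: those of $2N+1$ blocks that have $|G^{(N)}|\le8\rho^N$ and contain no member of $F$.

Let $|\ell'-\ell|\le\rho^N$, and recall that $|\partial_\ell x_j|\le1/\ell$. By (20), a string admissible at $\ell'$ avoids $F$. A string that avoids $F\cup U$ becomes admissible at $\ell'$ once $N+1$ blocks are deleted from each end.

Let $\kappa_-$ and $\kappa_+$ be the decay rates of the probabilities of avoiding $F$ and $F\cup U$ respectively. At both lengths $\ell$ and $\ell'=2a'$, the rate $\kappa(\zeta)$ lies in $[\kappa_-,\kappa_+]$. Since the pressure (9) has slope at least 1,
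$$|h(a')-h(a)|\le\kappa_+-\kappa_-. \tag{21}$$

*Step 2: comparison of the grammars.* Fix $y\in(1,2]$ with $y^2\omega<1$. Let $f_r$ be the total probability of the members of $F\cup U$ with $r$ blocks.

By (20), all these strings force $G_0\le15\rho$. Members of $F_i$ with $i>1$ force $|G_0|\le15\rho^{i-1}$, and members of $U$ force $|G_0|\le15\rho^N$. So Lemma 3 gives $f_r\le C\omega^{r/2}$, and $\sup_rf_r\to0$ as $\Lambda\to\infty$. For large $\Lambda$, uniformly in $N$,
$$\sum_r rf_ry^r\le1-\frac1y\le\frac12.$$

Let $q_M$ now be the probability that $M$ blocks avoid $F\cup U$. Then $q_M\ge q_{M-1}-\sum_{r\le M}f_rq_{M-r}$, so by induction $q_M\ge q_{M-1}/y$. In particular $\kappa_+\le\ln y$.

When two strings avoiding $F\cup U$ are joined, any new occurrence straddles the joint. Thus
$$q_{M+M'}\ge q_Mq_{M'}\Big(1-\sum_rrf_ry^r\Big)\ge\tfrac12q_Mq_{M'},$$
which implies $q_M\le2e^{-\kappa_+M}$. For $\xi<\kappa_+$ we therefore have
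$$Y:=\sum_{M\ge0}q_Me^{\xi M}\le\frac2{1-e^{\xi-\kappa_+}}.$$

A string avoiding $F$ can be cut into members of $U$ separated by strings avoiding $F\cup U$. Hence the series analogous to $Y$ for $F$ alone converges if $Yy^{2N+1}\mathbb P_\zeta(U)<1$. It diverges for $\xi>\kappa_-$. It follows that
$$1-e^{\kappa_--\kappa_+}\le2y^{2N+1}\mathbb P_\zeta(U).$$
Since $\kappa_+-\kappa_-\le\ln2$, inequality (21) becomes
$$|h(a')-h(a)|\le4y^{2N+1}\,\mathbb P_\zeta(U_N(\ell))\qquad\text{for }|\ell'-\ell|\le\rho^N. \tag{22}$$
The right side is at most $C(y^2\omega)^N$, which proves Hölder continuity.

*Step 3: exceptional lengths.* Put $T=2\nu\ln\Lambda$. Since $\sum_re^{-|r|/T}\le3T$, at most $e^N(3T)^{4N+2}$ strings $u$ of $2N+1$ blocks have $|u|\le TN$. Fix one of them and extend it by zeros. In this step, implied constants may depend on $\Lambda$ and $T$.

Suppose $u\in U_N(\ell)$, and put $\delta=15\rho^{N-2}$. Then $|G_0|\le\delta$. Since $u$ avoids $F$, (20) gives $G_b\ge-\delta$ for $|b|\le2$. For large $N$, Lemma 4 applies to the sequence or to its reversal, with $K\le TN$. So one of the eight functions $f=\pi/2\pm x_0\pm x_{\pm1}$ of $\ell$ satisfies
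$$|f(\ell)|\le\delta,\qquad f'(\ell)\ge\eta:=\frac{c}{\Lambda(TN)^3}.$$

We have $|f''|\le C$. Cut $[\Lambda,2\Lambda]$ into $O(N^3)$ intervals of length at most $\eta/(2C)$. On an interval containing such an $\ell$ we have $f'\ge\eta/2$ throughout. The points of that interval with $|f|\le\delta$ thus form a set of diameter at most $4\delta/\eta$.

Let $X_N$ be the set of $\ell\in[\Lambda,2\Lambda]$ for which $U_N(\ell)$ contains a string with $|u|\le TN$. We have covered $X_N$ by $O(N^3(CT)^{4N})$ intervals of length $O(N^3\rho^N)$. The set $X$ of points lying in infinitely many $X_N$ therefore has Hausdorff dimension at most $4\ln(CT)/\ln(1/\rho)$. This is within the stated bound.

*Step 4: the remaining lengths.* Let $\ell\notin X$. For all large $N$, every string in $U_N(\ell)$ has more than $TN$ bounces. Since $2\zeta\le2/3$, the mean of $2^{|w_j|}$ is bounded. Markov's inequality gives $\mathbb P_\zeta(U_N(\ell))\le C^N2^{-TN}$.

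For large $\Lambda$ we have $Cy^22^{-T}\le\rho^\nu$ for all $\nu\ge1$, because $2\ln2>1$. By (22), $|h(a')-h(a)|\le8\rho^{\nu N}$ whenever $|\ell'-\ell|\le\rho^N$ and $N$ is large. This is the required estimate.

For $\nu=2$ the exceptional set has dimension below 1, so $h'=0$ almost everywhere. If $h$ were locally absolutely continuous on a half-line, it would be eventually constant. This contradicts $h(a)<h_\infty$ and Theorem 2. ∎

For large $a_1$ the exceptional set has measure zero even when $\nu=a_1^{1/5}$. The entropy is thus flat to very high order at almost every length.

## 8 Conclusions

At every length, admissibility in the stadium is decided by the inequalities $|x_j|+|x_{j+1}|<\pi/2$ on a uniquely determined formal orbit. For a long stadium, the pruned strings that matter most consist of about $L/2$ straight wall bounces next to about $L/2$ bounces in one semicircle. Counting them gives the deficit (2), and the integrality of the bounce numbers produces the periodic factor $\Psi$. On finer scales the entropy is a singular function of the length.

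We have not computed $a_0$ or the constant in the error term of (2). The proof of Theorem 3 uses the strong contraction (11), and it leaves open whether the entropy of short stadia is also singular.

## References

[1] P. Cvitanović, G. H. Gunaratne and I. Procaccia, Phys. Rev. A **38** (1988) 1503.

[2] J. Milnor and W. Thurston, Lecture Notes in Math. **1342** (1988) 465.

[3] N. Dobbs and N. Mihalache, *Diabolical entropy*, arXiv:1610.02563.

[4] L. A. Bunimovich, Commun. Math. Phys. **65** (1979) 295.

[5] O. Biham and M. Kvale, Phys. Rev. A **46** (1992) 6334.

[6] A. Bäcker and N. Chernov, Nonlinearity **11** (1998) 79.

[7] K. T. Hansen and P. Cvitanović, *Symbolic dynamics and Markov partitions for the stadium billiard*, arXiv:chao-dyn/9502005.

[8] W.-M. Zheng, Phys. Rev. E **56** (1997) 1556.

[9] M. Misiurewicz and H.-K. Zhang, *Topological entropy of Bunimovich stadium billiards*, arXiv:2006.03882.

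[10] J. Činč and S. Troubetzkoy, *An upper bound on topological entropy of the Bunimovich stadium billiard map*, arXiv:2203.15344.

[11] D. Parmenter, *Bunimovich stadium map: existence and uniqueness of MME via geometric methods*, arXiv:2612.34738.

[12] I. Percival and F. Vivaldi, Physica D **27** (1987) 373.

[13] S. Aubry and G. Abramovici, Physica D **43** (1990) 199.

[14] G. Keller and C. Liverani, J. Stat. Phys. **135** (2009) 519.

[15] J. S. Miller, Proc. Amer. Math. Soc. **140** (2012) 1617; R. Pavlov, arXiv:1912.06315; M. Rosenfeld, arXiv:2204.00394.

[16] N. Sauer, J. Combin. Theory A **13** (1972) 145; S. Shelah, Pacific J. Math. **41** (1972) 247.
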